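\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finding paths and multilinear terms in $O^*(2^k)$ time with AND and XOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Williams' theorem that a multilinear term in a degree-$k$ polynomial, given by a monotone circuit of size $s$, can be detected in randomized $O^*(2^k s)$ time. The algorithm takes intersections and random symmetric differences of sets, and its analysis needs no group algebra, fingerprint variables or polynomial identity testing.
\end{abstract}

\section{Introduction}

The $k$-path problem asks for a simple path on $k$ vertices in an $n$-vertex graph. Writing $O^*$ to hide $\poly(n,k)$ factors, it was solved in $O^*(k!)$ time by Monien~\cite{Monien}, in randomized $O^*((2e)^k)$ time by Alon, Yuster, and Zwick~\cite{AYZ}, and in randomized $O^*(2^{3k/2})$ time by Koutis~\cite{Koutis}. Williams~\cite{Williams} reached $O^*(2^k)$ through a general theorem on detecting multilinear terms in arithmetic circuits. His algorithm evaluates the circuit in a group algebra of characteristic two, where squares vanish. The algebra was later replaced by a simpler sieve, a sum of $2^k$ evaluations over a field of characteristic two~\cite{BHKK,AB,EKW}.

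In characteristic two the multilinear terms can cancel as well, so these proofs tag the terms with extra ``fingerprint'' variables. That is easy for paths but delicate for general circuits. Chen, Chen, and Yang~\cite{CCY} observed that tagging the $\times$ gates, as in~\cite{Williams}, is not always enough. Bentert et al.~\cite{Bentert} showed that tagging the wires into $+$ gates, as in~\cite{KW}, fails on a circuit for $(x_1+x_2)^2$, and they repaired the argument. The simplest complete proof we can assemble from this literature has four parts. One rebuilds the circuit so that a multilinear term never uses a gate twice, proves that tagging then leaves an odd coefficient, applies the sieve, and invokes the Schwartz--Zippel lemma over an extension field.

In this note we keep only the simplest case of the sieve: a subspace of $\Z_2^k$ has odd size exactly when it is $\{0\}$. The other three parts are replaced by one exchange argument. Each variable becomes a random hyperplane, and each gate stores a short list of sets. A $+$ gate pools the lists of its inputs, a $\times$ gate forms their pairwise intersections, and both keep a few random symmetric differences of the result. A multilinear term supplies $k$ hyperplanes whose intersection has odd size with constant probability. We follow this one term up the circuit, exchanging its sets for stored ones while keeping the intersection odd. No coefficient is ever examined, and shared gates are left as they are.

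The ingredients have earlier sources. The random vectors and their rank are from Koutis~\cite{Koutis}. Our parity count is the sieve of Abasi and Bshouty~\cite{AB} specialized to $GF(2)$, where it is also the low-degree test of Alon et al.~\cite{AKKLR}. Random subset sums are a classical device~\cite{Freivalds,Razborov}. Pruning a list at every gate follows the method of representative sets~\cite{Monien,FLPS}, though our lists can be short because they need to preserve only one solution. The closest compression steps we know are recursive tensor sketching~\cite{Ahle} and the random matrices that Koana~\cite{Koana} and Panolan et al.~\cite{PSZX} combine with exterior algebra to count paths approximately. Those are analyzed by moment bounds, and Koana's circuit theorem concerns skew circuits. What we add is the algorithm on lists of sets and its analysis by exchange, which applies to all monotone circuits.

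\section{Preliminaries}

A \emph{monotone circuit} has input gates labeled by variables, $+$ gates of any fan-in, $\times$ gates of fan-in two, and one output gate. Fan-out is unrestricted, and an empty sum computes $0$. The \emph{size} is the number of gates and wires. A \emph{term} of a gate is a monomial with nonzero coefficient in the integer polynomial that the gate computes. It is \emph{multilinear} if no variable is repeated. Since nothing cancels, the terms of a $+$ gate are the terms of its inputs, and the terms of a $\times$ gate are the products of one term from each input.

Unrolling this rule gives every term of the output a \emph{derivation tree}, whose nodes are labeled by gates. The root is labeled by the output gate. A $+$ node has one child, labeled by one of its inputs, and a $\times$ node has two children, labeled by its two inputs. The variables at the leaves multiply to the term. One gate may label several nodes.

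Our algorithm computes with subsets of $\Z_2^k$. Stored as strings of $2^k$ bits, the intersection $A\cap B$ is an AND, and the symmetric difference $A\oplus B$, which we call the \emph{sum}, is an XOR. Intersection distributes over sums. A set is \emph{odd} or \emph{even} according to its size, and $|A\oplus B|\equiv|A|+|B| \pmod 2$. A \emph{random sum} of a list of sets is formed by tossing a fair coin for each entry and adding the entries that get heads. For $v\in\Z_2^k$, let $v^\perp=\{y\in\Z_2^k:\langle v,y\rangle=0\}$.

\paragraph{Example} Let $k=2$, $H_1=\{00,01\}$ and $H_2=\{00,10\}$. A random sum $B$ of these is one of the four even sets $\varnothing$, $H_1$, $H_2$, $\{01,10\}$. If a gate $x_1+x_2$ stored only $B$, squaring it would give the even set $B\cap B$, and the term $x_1x_2$ would go unnoticed. But any two of the three nonempty sums meet in exactly one point. This is why a gate will store several independent sums.

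\section{Algorithm for Paths and Multilinear Terms}

Let $G$ be a graph, directed or not, with vertices $1,\ldots,n$ and $m$ edges. The recurrence
\[
W_{1,i}=x_i,\qquad W_{j+1,i}=x_i\cdot\sum_{(h,i)\in E(G)}W_{j,h},\qquad P_k=\sum_{i=1}^n W_{k,i}
\]
is a monotone circuit of size $O(k(n+m))$. The terms of $P_k$ are the products $x_{i_1}\cdots x_{i_k}$ along walks in $G$, and the multilinear ones come from $k$-paths. So an $O^*(2^k)$ test for a $k$-path follows from the general theorem.

\begin{theorem}[Williams~\cite{Williams}]\label{main}
Given a monotone circuit of size $s$ for a polynomial $P(x_1,\ldots,x_n)$ of degree at most $k$, a randomized algorithm can decide in $O^*(2^k s)$ time whether $P$ has a multilinear term. If there is one, it answers \emph{yes} with high probability. If there is none, it always answers \emph{no}.
\end{theorem}

\begin{remark}\label{hom}
By the usual homogenization, it suffices to treat the case where every term of $P$ has degree exactly $k$. Split each gate $g$ into gates $g_1,\ldots,g_k$ for its parts of degree $1,\ldots,k$. Sums are taken degree by degree, and $(gh)_d=\sum_{0<a<d}g_ah_{d-a}$. The new circuit is monotone and has size $O(k^2s)$. Now test each part of the output, with its degree in place of $k$.
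\end{remark}

We give an algorithm for this case that finds a multilinear term with probability more than $1/5$. Running it $r$ times reduces the error to $(4/5)^r$. Set $t=3+\lceil\log_2(ks)\rceil$.

\paragraph{Algorithm} {\em Choose $v_1,\ldots,v_n\in\Z_2^k$ independently and uniformly, and put $H_i=v_i^\perp$. Visit the gates in topological order, giving each gate $g$ a list $L(g)$ of sets. An input gate $x_i$ gets the single set $H_i$. Any other gate first forms its candidates:
\begin{itemize}
\item for a $+$ gate, all entries of the lists of its inputs;
\item for a gate $h\times h'$, all sets $A\cap A'$ with $A\in L(h)$ and $A'\in L(h')$.
\end{itemize}
Its list then consists of $kt$ independent random sums of the candidates, drawn in $k$ batches of $t$. Answer \emph{yes} iff the list of the output gate contains an odd set.}

\paragraph{Runtime} An input gate costs $O(k2^k)$ bit operations. A gate of fan-in $f$ has at most $f(kt)^2$ candidates and takes $kt$ sums of them. The total is $O(2^k s\,(kt)^3)$ bit operations, which is $O^*(2^ks)$ for all $s\le 2^{\poly(n,k)}$. Remark~\ref{huge} removes the factor $t^3$ for still larger circuits.

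\paragraph{Correctness} We need two facts about parity. The first separates multilinear terms from the others.

\begin{proposition}[after Koutis]\label{rank}
An intersection of fewer than $k$ of the sets $H_i$ is always even. For any $k$ distinct indices, the intersection of their sets $H_i$ is odd with probability at least $1/4$.
\end{proposition}

\begin{proof}
If the corresponding vectors $v_i$ have rank $\rho$, the intersection has $2^{k-\rho}$ points, so it is odd iff $\rho=k$. For $k$ random vectors, each avoids the span of its predecessors with overall probability
$\prod_{j=1}^{k}(1-2^{-j})\ge\frac12\left(1-\frac14-\frac18-\cdots\right)=\frac14$.
\end{proof}

Suppose $P$ has no multilinear term. For a monomial $\mu$, let $H(\mu)$ be the intersection of the $H_i$ over the variables of $\mu$, so that $H(\mu)\cap H(\mu')=H(\mu\mu')$. By induction and distributivity, each set in $L(g)$ is a sum of sets $H(\mu)$ for terms $\mu$ of $g$. Every term of $P$ has fewer than $k$ distinct variables. Hence every set in the output list is a sum of even sets, and the answer is \emph{no}.

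The second fact lets us exchange a candidate for a stored set.

\begin{proposition}\label{swap}
Fix a set $C$ and a list with an entry $A$ such that $A\cap C$ is odd. If $B$ is a random sum of the list, then $B\cap C$ is odd with probability $1/2$.
\end{proposition}

\begin{proof}
Reversing the coin of $A$ adds $A\cap C$ to $B\cap C$, and so reverses its parity.
\end{proof}

Suppose now that $P$ has a multilinear term. Before any random choice is made, fix a derivation tree for it. By Remark~\ref{hom} the tree has $k$ leaves, labeled by distinct variables. The circuit is acyclic, so a gate occurs at most once on each of the $k$ paths from the root to a leaf. Thus each gate labels at most $k$ nodes. It follows that the tree has at most $ks$ nodes, and that we can assign to each internal node \emph{its own batch} in the list of its gate.

As the algorithm runs, we move pebbles up the tree, maintaining this invariant:
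\begin{quote}
\em A pebble on a node labeled $g$ carries a set from $L(g)$, and the intersection of the sets on all the pebbles is odd.
\end{quote}
Begin with a pebble on each leaf, carrying its set $H_i$. By Proposition~\ref{rank}, the invariant holds with probability at least $1/4$.

Assume it still holds when the algorithm is about to draw the batch of a node $u$, labeled $g$. The children of $u$ have pebbles, since they are leaves or their batches came earlier. Let $A$ be the intersection of the sets on these one or two pebbles. Let $C$ be the intersection of the sets on all other pebbles, or $\Z_2^k$ if there are none. Then $A$ is a candidate of $g$, and $A\cap C$ is odd. The candidates and $C$ are determined by earlier random choices, while the batch uses fresh coins. So by Proposition~\ref{swap}, with conditional probability $1-2^{-t}$ the batch contains a set $B$ with $B\cap C$ odd. Remove the pebbles from the children of $u$, and put on $u$ a pebble carrying the first such $B$. The invariant is preserved.

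If all the moves succeed, a single pebble remains. It lies on the root and carries an odd set from the output list. Therefore the answer is \emph{yes} with probability at least
\[
\frac14\left(1-ks\,2^{-t}\right)\ \ge\ \frac14\cdot\frac78\ >\ \frac15 .
\]
This proves Theorem~\ref{main}. \hfill$\Box$

\begin{remark}\label{huge}
If $\log s$ is not polynomial in $n$ and $k$, even the name of a gate is too long to read in $\poly(n,k)$ bit operations. The bound $O^*(2^ks)$ must then count operations on words of $\Theta(\log s)$ bits, and we meet it by packing each batch into words. Replace sets by functions $\Z_2^k\to GF(2^t)$ under pointwise sum and product, with $H_i$ replaced by its indicator. Call a function odd if its values have nonzero sum, and let a batch be one uniformly random linear combination $B$ of the candidates. In Proposition~\ref{swap}, the sum of the values of $BC$ is now a nonconstant affine function of the coefficient of $A$. A move therefore fails with probability $2^{-t}$ as before, and the rest of the proof is unchanged.

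The cost is $O(2^kk^3s)$ field operations. Each takes constant time if we cut the factors of a product into three pieces and look up the nine partial products. An irreducible polynomial of degree $t$ over $GF(2)$ can be found in $\poly(t)$ time~\cite{Shoup}, so the tables can be built in time $2^{2t/3}\poly(t)=O(ks)$.
\end{remark}

\paragraph{Constructing a Path} Suppose $G$ has a $k$-path, with $k\ge2$. Go through the edges once, and delete an edge whenever the test reports a $k$-path in the current graph without it. With $O(\log n)$ repetitions per test, all the answers are correct with high probability. In that case some $k$-path survives. Every edge outside it was deleted when its turn came, so the remaining edges are exactly that path. The total time is $O^*(2^k)$.

\section{Conclusion}

The argument leaves two questions untouched.
\begin{itemize}
\item Can the random sums be chosen deterministically at the same cost? Each move needs a batch to pass only one parity test, but the algorithm does not know the set $C$ that defines it. For paths, Nederlof~\cite{Nederlof} obtains deterministic $O^*(2^{k+o(k)})$ time by other means.
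\item Can similar lists estimate the sum of the multilinear coefficients of a general monotone circuit in $O^*(2^ks)$ time? Such an estimate is possible for paths~\cite{Koana,PSZX}, whereas our analysis follows a single term and says nothing about how many there are.
\end{itemize}

\end{document}
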